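\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Volume rigidity and symbolic determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $(d+1)$-uniform hypergraph is volume rigid if the signed volumes of its simplices locally determine a generic drawing in $\R^d$, up to volume-preserving affine maps. Bulavka, Nevo and Peled asked for a combinatorial characterization of the associated matroid. We show that for every $d\ge2$, and so already for areas of triangles in the plane, deciding volume rigidity is polynomial-time equivalent to Edmonds' problem of deciding whether a symbolic determinant vanishes. A good characterization would therefore imply circuit lower bounds that are currently unknown. We also prove, unconditionally, that the kinds of characterization known for bar-and-joint frameworks are impossible: the volume matroids have every rational matroid as a minor, are not definable in monadic second-order logic, and are not the freest matroids with any finite list of circuits.
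\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The model for all of combinatorial rigidity is a theorem of Pollaczek-Geiringer \cite{PG} and Laman \cite{Laman}. It says that the edge lengths of a graph drawn generically in the plane can be varied independently if and only if no set of $m\ge 2$ vertices spans more than $2m-3$ edges. Lov\'asz and Yemini \cite{LY} recast the condition as a packing of forests. The three-dimensional problem has just been solved as well. The rigidity matroid of $\R^3$ is the freest matroid in which every $K_5$ is a circuit \cite{CJT,Graver}, and it can be computed in deterministic polynomial time \cite{Alg}.

The same problem can be posed in affine geometry, with areas of triangles in place of lengths of edges, or more generally with volumes of $d$-simplices in $\R^d$. This theory was initiated by Borcea and Streinu \cite{BS}. The sets of simplices whose volumes can be varied independently are the independent sets of the \emph{volume matroid}. For $d=1$ it is the graphic matroid. Bulavka, Nevo and Peled \cite[Problem 5.3]{BNP} posed the general case; see also \cite[Section 4.6]{CMNT}.

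\begin{question}\label{q:main}
Is there, for each $d\ge 2$, a combinatorial characterization of the volume matroid of $\R^d$?
\end{question}

In \cite{BNP} it is shown that the direct analogue of Laman's count fails for every $d\ge2$, because an iterated cone over $K_{3,3}$ is dependent, and the authors ask which further conditions would repair it. They also express volume rigidity in terms of algebraic shifting, and they prove it for triangulations of the sphere, the torus, the projective plane and the Klein bottle. To our knowledge Question \ref{q:main} has remained open in every dimension $d\ge2$.

Our approach rests on one polynomial relation among areas. For points of the plane write $[abc]=(b-a)\wedge(c-a)$, which is twice the signed area of the triangle $abc$.

\begin{example}\label{ex:link}
Any seven points $a,b,o,q,w_1,w_2,w_3$ of the plane satisfy
\begin{equation}\label{eq:link}
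\begin{vmatrix}
1&1&1\\
[abw_1]&[abw_2]&[abw_3]\\
[oqw_1]&[oqw_2]&[oqw_3]
\end{vmatrix}
=\bigl((b-a)\wedge(q-o)\bigr)\,[w_1w_2w_3].
\end{equation}
Indeed, the affine map $w\mapsto([abw],[oqw])$ has determinant $(b-a)\wedge(q-o)$. Now fix $o$, $q$ and the seven areas that appear in \eqref{eq:link}. The points $a$ and $b$ are still free to move, but their relative displacement must be parallel to $q-o$.
\end{example}

The resulting constraint does not depend on where $a$ and $b$ are. So one direction can be imposed on arbitrarily many pairs of vertices, although the drawing is generic. This is enough to do arithmetic with displacements.

\subsection{Results}
Fix $d\ge2$. To a system $\Sigma$ of homogeneous linear equations with coefficients $1,t_1,t_2,\dots$ we associate a hypergraph $H_d(\Sigma)$ of proportional size. In Theorem \ref{thm:sim} we show that the nontrivial motions of a generic drawing of $H_d(\Sigma)$ are the solutions of $\Sigma$ at generic values of the $t_j$. Our other results are derived from this one.

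The first concerns \emph{Edmonds' problem} \cite{Edmonds}: given square integer matrices $M_0,\dots,M_k$, decide whether $\det(M_0+t_1M_1+\dots+t_kM_k)$ is a nonzero polynomial. In Theorem \ref{thm:edmonds} we show that volume rigidity in $\R^d$ is polynomial-time equivalent to this problem, and that global volume rigidity is at least as hard. Thus volume rigidity has a good characterization, meaning short certificates for both answers, if and only if all identities of symbolic determinants have short certificates. The difficulty is already present in the areas of a triangulated surface with boundary (Theorem \ref{thm:surface}), and it carries over to the algebraic shifting of $2$-complexes (Corollary \ref{cor:shift}).

We then consider the three forms that characterizations take for bar-and-joint frameworks, and we exclude each of them with no complexity assumption.

\emph{Counts.} The Laman matroid is representable in every characteristic, as are the matroids built from graphs by the usual operations. In Theorem \ref{thm:minors} we show that the minors of the volume matroids are exactly the matroids representable over $\Q$. Hence no positive characteristic accommodates all of them.

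\emph{Packings.} Conditions that ask for forests, matchings or colorings can be written in monadic second-order logic. In Theorem \ref{thm:mso} we show that volume rigidity cannot.

\emph{Prescribed circuits.} In Theorem \ref{thm:maximal} and Corollary \ref{cor:maximal} we show that no finite list of hypergraphs plays the part that $K_5$ plays in three-dimensional rigidity.

\subsection{Further remarks}
Question \ref{q:main} is informal, and our negative answer has the precise meanings just listed. We do not claim that no polynomial-time algorithm exists. Edmonds' problem has an efficient randomized algorithm, and a deterministic one is widely expected to exist. What we show is that finding one for areas in the plane is the same task as finding one for all symbolic determinants.

Several ingredients are classical. Arithmetic with parallel lines goes back to von Staudt, constraints on directions are familiar from the theory of parallel redrawings \cite{Whiteley}, and we raise the dimension by a version of coning. The construction in Lemma \ref{lem:relax} combines truncation with an erection in the sense of Crapo \cite{Crapo}. The closest precedent for Corollary \ref{cor:maximal} is due to Bulavka and Tancer \cite{BT}, who used matroids of small rank to refute two particular lists of circuits proposed for bar-and-joint rigidity and hyperconnectivity.

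\section{Drawings of hypergraphs}\label{sec:drawings}

Throughout, $d\ge2$ is fixed and $\delta=d^2+d-1$. A \emph{hypergraph} $H$ on a set $V$ of $n\ge d+1$ vertices is a set of $(d+1)$-element subsets of $V$, called \emph{simplices}, or \emph{triangles} when $d=2$. We order the vertices of each simplex arbitrarily. A \emph{drawing} is a map $p:V\to\R^d$, and it is \emph{generic} if its $dn$ coordinates are algebraically independent over $\Q$.

For a simplex $e$ let $f_e(p)$ be $d!$ times its signed volume. Let $R_e$ be the differential of $f_e$ at $p$. It is a linear form on the space of maps $v:V\to\R^d$.

\begin{defn}[Volume matroid]
The \emph{volume matroid} $\V_{d,n}$ is the matroid on all simplices of $V$ represented by the forms $R_e$ at a generic drawing. A \emph{stress} of $H$ is a vector $\lambda\in\R^H$ with $\sum\lambda_eR_e=0$.
\end{defn}

The matroid does not depend on the generic drawing. The rank of $H$ is the dimension of the variety of possible volumes $(f_e)_{e\in H}$, and $H$ is independent exactly when these volumes satisfy no polynomial relation.

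A map $v:V\to\R^d$ is a \emph{motion} of $(H,p)$ if $R_e(v)=0$ for all $e\in H$. It is a \emph{displacement} if $f_e(p+v)=f_e(p)$ for all $e\in H$. The \emph{trivial} motions are those of the form $v(i)=Bp(i)+u$, where $B$ is a matrix of trace zero and $u\in\R^d$. For generic $p$ they form a space of dimension $\delta$.

\begin{defn}[Rigidity]
The hypergraph $H$ is \emph{rigid} if its rank is $dn-\delta$. A drawing $p$ of $H$ is \emph{globally rigid} if every drawing with the same signed volumes is the image of $p$ under an affine map of determinant $1$.
\end{defn}

The hypergraphs we construct have a distinguished simplex, the \emph{root}. A motion or displacement is \emph{pinned} if it vanishes at the vertices of the root. An affine map may be prescribed freely and uniquely on a nondegenerate simplex. Hence for generic $p$ every motion is uniquely the sum of a trivial motion and a pinned motion, and
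\begin{equation}\label{eq:rank}
\rank H=dn-\delta-\dim\{\text{pinned motions}\}.
\end{equation}
For the same reason, $p$ is globally rigid if and only if zero is the only pinned displacement.

\section{Hypergraphs from linear systems}\label{sec:systems}

\begin{defn}[System]
A \emph{system} $\Sigma$ consists of a finite set of unknowns and a finite set of equations of the two forms
$$x=0,\qquad\qquad y=z+sx.$$
Here $x,y,z$ are unknowns, not necessarily distinct, and $s$ is either $1$ or one of the indeterminates $t_1,t_2,\dots$. We write $\nu(\Sigma)$ for the dimension of the space of solutions over $\Q(t_1,t_2,\dots)$.
\end{defn}

We first build a hypergraph of triangles. Let $S$ consist of the symbols $0,\infty,1$ and the indeterminates that occur in $\Sigma$. The \emph{frame} consists of a vertex $o$ and a vertex $q_s$ for each $s\in S$. If $a$ and $b$ are distinct vertices outside the frame and $s\in S$, a \emph{link} $L(a,b;s)$ consists of three new vertices $w_1,w_2,w_3$ and the seven triangles
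$$w_1w_2w_3,\qquad abw_i,\qquad oq_sw_i\qquad(i=1,2,3).$$

\begin{defn}[The hypergraph of a system]\label{def:H}
The hypergraph $H_2(\Sigma)$ consists of the frame together with:
\begin{enumerate}
\item the root $oq_0q_\infty$, and the triangles $oq_0q_s$ and $oq_\infty q_s$ for $s\in S\setminus\{0,\infty\}$;
\item for each unknown $x$, a vertex also called $x$, and the triangle $oq_1x$;
\item for each equation $x=0$, the triangle $oq_0x$;
\item for each equation $y=z+sx$, two new vertices $a,b$, the triangle $oq_\infty b$, and the links
$$L(x,a;\infty),\qquad L(y,a;0),\qquad L(z,b;0),\qquad L(a,b;s).$$
\end{enumerate}
The $14$ vertices created in (4) are the \emph{private} vertices of the equation.

For $d>2$, write $r_0,r_1,r_2$ for $o,q_0,q_\infty$, and add vertices $r_3,\dots,r_d$ to the frame. The root of $H_d(\Sigma)$ is $\rho=\{r_0,\dots,r_d\}$. Its simplices are
\begin{enumerate}
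\item[(5)] $e\cup\{r_3,\dots,r_d\}$ for each $e\in H_2(\Sigma)$;
\item[(6)] $(\rho\setminus\{r_j\})\cup\{i\}$ for each vertex $i\notin\rho$ and each $j$ with $3\le j\le d$.
\end{enumerate}
\end{defn}

If $\Sigma'$ is a subsystem of $\Sigma$, then $H_d(\Sigma')$ is a subhypergraph of $H_d(\Sigma)$ with the same root.

\begin{thm}\label{thm:sim}
Let $\Sigma$ be a system with $U$ unknowns and $E$ equations. Let $H=H_d(\Sigma)$ have $n$ vertices, and let $p$ be a generic drawing of $H$. There are real numbers $\tau_j$, one for each $t_j\in S$, and linear forms $\xi_x$ on $\R^d$, one for each unknown, such that the following hold.
\begin{enumerate}
\item[(a)] The number of simplices of $H$ is $dn-\delta+E-U$.
\item[(b)] Pinned motions vanish on the frame, and $v\mapsto\bigl(\xi_x(v(x))\bigr)_x$ is an isomorphism from the pinned motions onto the real solutions of $\Sigma$ at $t=\tau$. The same formula gives a bijection from the pinned displacements onto these solutions.
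\item[(c)] Let $K$ be the field generated by the coordinates of the root vertices and of $q_1$. Then $\tau_j$ is a nonconstant rational function over $K$ of $p(q_{t_j})$, and the coefficients of $\xi_x$ are rational functions over $K$ of $p(x)$. These functions do not depend on $\Sigma$.
\end{enumerate}
\end{thm}

We call $\xi_x(v(x))$ the \emph{value} of $v$ at $x$. The proof uses three lemmas. Say that a drawing in the plane is in \emph{general position} if no three vertices are collinear and no two different pairs of vertices span parallel lines.

\begin{lem}\label{lem:link}
Draw the link $L(a,b;s)$ in general position. Let $v$ be defined on $a,b,o,q_s$, with $v(o)=v(q_s)=0$. Then $v$ extends to a motion of the link if and only if $v(b)-v(a)$ is a multiple of $p(q_s)-p(o)$, and the extension is unique. The same holds for displacements.
\end{lem}

\begin{proof}
We treat both cases together. A function of the drawing is \emph{preserved} if its derivative along $v$ is zero, in the case of motions, or if it takes equal values at $p$ and $p+v$, in the case of displacements. Put
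$$D=\bigl(p(b)-p(a)\bigr)\wedge\bigl(p(q_s)-p(o)\bigr)\ne0.$$
In either case, the condition in the lemma says that $D$ is preserved.

If the seven areas are preserved, then so is $D$, by \eqref{eq:link} and because $[w_1w_2w_3]\neq0$. Conversely, suppose $D$ is preserved. Preserving $[abw_i]$ and $[oq_sw_i]$ amounts to two linear equations for $v(w_i)$, with determinant $D$. They have a unique solution. With these choices the left side of \eqref{eq:link} is preserved, and since $D\ne0$, so is $[w_1w_2w_3]$.
\end{proof}

Given a drawing of $H_2(\Sigma)$ in general position, choose affine coordinates in which $o$ is the origin, $q_0$ is on the first axis, $q_\infty$ is on the second axis, and $q_1=(1,1)$. This multiplies all areas by one nonzero constant. The line $oq_s$ now has slope $s$ for $s=0,\infty,1$. Define $\tau_j$ to be the slope of the line $oq_{t_j}$.

\begin{lem}\label{lem:plane}
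For a drawing of $H_2(\Sigma)$ in general position, statement (b) of Theorem \ref{thm:sim} holds with these $\tau_j$, and with every $\xi_x$ equal to the first coordinate.
\end{lem}

\begin{proof}
Let $v$ vanish on the root. We impose the constraints in the order of Definition \ref{def:H}. When two vertices of a triangle are fixed, its area is an affine function of the third. Together with Lemma \ref{lem:link}, this makes the argument identical for motions and for displacements.

The triangles in (1) say that $v(q_s)$ is both horizontal and vertical. So they say exactly that $v$ vanishes on the frame. The triangles in (2) then say that $v(x)=(\bar x,\bar x)$ for some real number $\bar x$. A triangle in (3) says that $\bar x=0$.

Now take an equation $y=z+sx$, and apply Lemma \ref{lem:link} to its links. The first two say that $v(a)=(\bar x,\bar y)$. The third, together with the triangle $oq_\infty b$, says that $v(b)=(0,\bar z)$. The fourth says that the vector $v(a)-v(b)=(\bar x,\bar y-\bar z)$ is a multiple of $(1,s)$, where $t_j$ is read as $\tau_j$. This is the equation $\bar y=\bar z+s\bar x$. When it holds, $v$ is uniquely determined at all the private vertices.
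\end{proof}

Next let $p$ be a generic drawing of $H_d(\Sigma)$. Let $\beta_0,\dots,\beta_d$ be barycentric coordinates on $\R^d$ with respect to $p(r_0),\dots,p(r_d)$, and put
$$h=\beta_0+\beta_1+\beta_2,\qquad \pi=(\beta_1/h,\ \beta_2/h).$$
Then $\bar p=\pi\circ p$ is a drawing of $H_2(\Sigma)$. It sends the root to $(0,0),(1,0),(0,1)$, and its other coordinates are algebraically independent. In particular it is in general position. Let $\iota:\R^2\to\R^d$ be the linear map that sends the standard basis to $p(r_1)-p(r_0)$ and $p(r_2)-p(r_0)$.

\begin{lem}\label{lem:lift}
The formula $v(i)=h(p(i))\,\iota(\bar v(i))$, with $v=0$ at $r_3,\dots,r_d$, defines a bijection from the pinned motions $\bar v$ of $(H_2(\Sigma),\bar p)$ to the pinned motions $v$ of $(H_d(\Sigma),p)$. The same holds for displacements.
\end{lem}

\begin{proof}
Let $v$ vanish on the root. The volume of the simplex in (6) is a nonzero constant times $\beta_j(p(i))$. So the simplices in (6) say exactly that every $v(i)$ lies in the image of $\iota$, which means that $v$ is given by the formula for a unique $\bar v$. In that case, for all real $\epsilon$ and every vertex $i$ of $H_2(\Sigma)$,
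$$h\bigl(p(i)+\epsilon v(i)\bigr)=h(p(i)),\qquad \pi\bigl(p(i)+\epsilon v(i)\bigr)=\bar p(i)+\epsilon\bar v(i).$$
The simplex spanned by $p(r_3),\dots,p(r_d)$ and three points $P_1,P_2,P_3$ has volume equal to a nonzero constant times
$$\det\bigl(\beta_j(P_l)\bigr)_{0\le j\le2,\ 1\le l\le3}=h(P_1)h(P_2)h(P_3)\,[\pi(P_1)\,\pi(P_2)\,\pi(P_3)].$$
Thus $v$ preserves the volume of a simplex in (5) if and only if $\bar v$ preserves the area of the corresponding triangle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sim}]
For $d=2$, a frame with $m$ vertices carries $2m-5$ triangles. Each unknown adds one vertex and one triangle. Each equation adds either one triangle, or $14$ vertices and $29$ triangles. So if $H_2(\Sigma)$ has $n_2$ vertices, it has $2n_2-5+E-U$ triangles. In general $n=n_2+d-2$, and (6) adds $(d-2)(n_2-3)$ simplices. Since $2n_2-5+(d-2)(n_2-3)=dn-\delta$, this proves (a).

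Statement (b) follows from Lemma \ref{lem:lift} and from Lemma \ref{lem:plane} applied to $\bar p$. Explicitly,
$$\tau_j=\frac{\beta_2(p(q_{t_j}))\,\beta_1(p(q_1))}{\beta_1(p(q_{t_j}))\,\beta_2(p(q_1))},
\qquad
\xi_x=\frac{h(p(q_1))}{\beta_1(p(q_1))\,h(p(x))}\;d\beta_1,$$
where $d\beta_1$ is the linear part of $\beta_1$. These formulas give (c).
\end{proof}

\begin{cor}\label{cor:rank}
The rank of $H_d(\Sigma)$ is $dn-\delta-\nu(\Sigma)$. The following are equivalent: $\nu(\Sigma)=0$; the hypergraph is rigid; some generic drawing is globally rigid; every generic drawing is globally rigid. If $E=U$, they are also equivalent to independence.
\end{cor}

\begin{proof}
By (c) the $\tau_j$ are algebraically independent. So the solutions of $\Sigma$ at $t=\tau$ form a space of dimension $\nu(\Sigma)$. Now apply (a), (b) and \eqref{eq:rank}.
\end{proof}

\section{Edmonds' problem}\label{sec:edmonds}

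Systems are as general as symbolic matrices, in the following sense.

\begin{lem}\label{lem:matrix}
Let $M=M_0+t_1M_1+\dots+t_kM_k$, where the $M_j$ are $m\times c$ integer matrices. In polynomial time one can construct a system $\Sigma_\emptyset$ with $U-E=c$, having distinct unknowns $x_1,\dots,x_c,y_1,\dots,y_m$ among others, with these properties. The unknowns $x_1,\dots,x_c$ can be chosen freely and determine all the rest; every solution satisfies $y=Mx$; and none of the equations is $y_i=0$.
\end{lem}

\begin{proof}
Begin with $x_1,\dots,x_c$, an unknown $\theta$, and the equation $\theta=0$. Given existing unknowns $a$ and $b$, each of the equations
$$w=a+b,\qquad a=w+b,\qquad w=\theta+t_ja$$
defines a new unknown $w$, equal to $a+b$, $a-b$ or $t_ja$. Each such step adds one unknown and one equation. Multiplying by an integer takes a number of steps linear in its binary length, by repeated doubling. Compute the entries of $Mx$ in this way, ending each computation with a new unknown $y_i$.
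\end{proof}

For $I\subseteq\{1,\dots,m\}$, let $\Sigma_I$ be $\Sigma_\emptyset$ together with the equations $y_i=0$ for $i\in I$. If $M[I]$ consists of the rows of $M$ indexed by $I$, then
\begin{equation}\label{eq:nullity}
\nu(\Sigma_I)=c-\rank M[I].
\end{equation}

\begin{thm}\label{thm:edmonds}
For every fixed $d\ge2$, the following problems are equivalent under deterministic polynomial-time many-one reductions:
\begin{enumerate}
\item[(a)] Edmonds' problem;
\item[(b)] deciding whether a hypergraph is rigid in $\R^d$;
\item[(c)] deciding whether a hypergraph is independent in the volume matroid of $\R^d$.
\end{enumerate}
Moreover, Edmonds' problem reduces to deciding whether some, or whether every, generic drawing of a hypergraph is globally rigid.
\end{thm}

The last sentence has two versions because global volume rigidity is not a generic property in general; see \cite{Southgate}.

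\begin{proof}
Let $M$ be a square instance of Edmonds' problem, and let $\Sigma=\Sigma_{\{1,\dots,m\}}$. Then $E=U$, and $\nu(\Sigma)=0$ if and only if $\det M\ne0$. By Corollary \ref{cor:rank}, the map $M\mapsto H_d(\Sigma)$ reduces (a) to each of the other problems.

The converse reductions are standard. Both (b) and (c) ask whether the Jacobian matrix $J$ of $(f_e)_{e\in H}$ has rank at least some given $r$. This holds if and only if $\det(XJY)\ne0$, where $X$ and $Y$ are matrices of new indeterminates with $r$ rows and $r$ columns respectively. The entries of $XJY$ are explicit polynomials of degree at most $d+1$. They can be made affine, one factor of one monomial at a time, by means of the identity
$$\det(A+uw)=\det\begin{pmatrix}A&u\\-w&1\end{pmatrix},$$
where $u$ is a column and $w$ is a row (compare \cite{Valiant}). The result has polynomial size.
\end{proof}

Rigidity always has a short certificate, namely an integer drawing at which the Jacobian has rank $dn-\delta$. The content of a good characterization is therefore a short certificate for non-rigidity. Kabanets and Impagliazzo \cite{KI} proved that if the set of identically vanishing symbolic determinants over the integers is in $\mathsf{NP}$, then either $\mathsf{NEXP}\not\subset\mathsf{P/poly}$ or the permanent has no arithmetic formulas of polynomial size.

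\begin{cor}
Suppose that for a single $d\ge2$ the set of hypergraphs that are not rigid in $\R^d$ is in $\mathsf{NP}$. Then the same holds for every $d\ge2$, and either $\mathsf{NEXP}\not\subset\mathsf{P/poly}$ or the permanent has no arithmetic formulas of polynomial size. \qed
\end{cor}

Kalai asked whether the exterior algebraic shifting $\Delta(T)$ of a simplicial complex $T$ can be computed in deterministic polynomial time; see \cite{Kalai,DJL}. Keehn and Nevo \cite{KN} showed that it can for surfaces of low genus. Bulavka, Nevo and Peled \cite[Theorem 1.2 and Section 3.1]{BNP} proved that, in characteristic zero, the triangles of a $2$-complex $T$ on $n$ vertices form a rigid hypergraph if and only if $\{1,3,n\}\in\Delta(T)$. Theorem \ref{thm:edmonds} gives the following.

\begin{cor}\label{cor:shift}
In characteristic zero, deciding whether $\{1,3,n\}\in\Delta(T)$ for a $2$-complex $T$ on $n$ vertices is polynomial-time equivalent to Edmonds' problem. \qed
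\end{cor}

The hypergraphs $H_2(\Sigma)$ are far from being surfaces, but this can be repaired.

\begin{thm}\label{thm:surface}
Deciding whether the triangles of a triangulated surface with boundary are independent in the volume matroid of the plane is polynomial-time equivalent to Edmonds' problem.
\end{thm}

\begin{proof}
By Theorem \ref{thm:edmonds}, it suffices to convert a hypergraph $H$ of triangles into such a surface without changing whether it is independent. Call a hypergraph \emph{linear} if any two triangles share at most one vertex. The $117$ lines of the affine space $\mathbf F_3^3$ form a linear hypergraph on $27$ vertices. Since $117>2\cdot27-5$, it contains a circuit. Fix one, and call it $C$.

Given $e\in H$, take a copy of $C$ that contains $e$ and has no other vertex in common with $H$. We claim that $H'=(H\cup C)\setminus\{e\}$ is dependent if and only if $H$ is. The form $R_e$ is a nonzero combination of the forms of $C\setminus\{e\}$, so a nonzero stress of $H$ gives one of $H'$. Conversely, let $\lambda$ be a nonzero stress of $H'$. The form $\sum_{g\in C\setminus\{e\}}\lambda_gR_g$ involves only the three vertices of $e$, and it annihilates the trivial motions. On these three vertices the trivial motions have codimension one, so the form equals $\kappa R_e$ for some $\kappa$. Giving $e$ the coefficient $\kappa$, and keeping $\lambda$ on $H\setminus\{e\}$, we get a stress of $H$. It is nonzero because $C\setminus\{e\}$ is independent. This proves the claim.

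Performing this replacement on every original triangle yields a linear hypergraph. So we may assume that $H$ is linear, and we discard isolated vertices.

For each edge $ab$ of each triangle of $H$, add a new vertex $w_{ab}$ and the triangle $abw_{ab}$. The edges opposite an old vertex $a$ now form disjoint paths, whose ends are new vertices. Join these paths into a single path as follows: to join an end $w$ of one to an end $w'$ of the next, add a new vertex $u$ and the triangles $awu$ and $auw'$. After this is done at every old vertex, the edges opposite any vertex, old or new, form one path. The complex is therefore a surface with boundary.

Each vertex $u$ lies in two triangles, and the gradients of their areas with respect to $u$ are linearly independent. So every stress vanishes on those triangles. Once they are removed, each $w_{ab}$ lies in a single triangle, and the stress vanishes there too. Thus the surface has the same stresses as $H$.
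\end{proof}

\section{Counts, packings and circuits}\label{sec:unconditional}

The results of this section involve no complexity theory. We begin with representability.

\begin{thm}\label{thm:minors}
Let $d\ge2$. A matroid is a minor of $\V_{d,n}$ for some $n$ if and only if it is representable over $\Q$. For each prime $\ell$ and all sufficiently large $n$, the matroid $\V_{d,n}$ is not representable over any field of characteristic $\ell$.
\end{thm}

\begin{proof}
A rational drawing that avoids finitely many hypersurfaces represents $\V_{d,n}$. Hence all its minors are representable over $\Q$.

Conversely, let a matroid be represented by the rows of an integer matrix $M$, and apply Lemma \ref{lem:matrix} with $k=0$. The hypergraph $H_d(\Sigma_I)$ is obtained from $H_d(\Sigma_\emptyset)$ by adding one simplex $e_i$ for each $i\in I$, and no vertices. By Corollary \ref{cor:rank} and \eqref{eq:nullity},
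$$\rank H_d(\Sigma_I)-\rank H_d(\Sigma_\emptyset)=\rank M[I].$$
So contracting $H_d(\Sigma_\emptyset)$ and restricting to $e_1,\dots,e_m$ gives the matroid of $M$.

For the last statement we use a configuration of Lazarson \cite{Lazarson}. In $\Q^{\ell+1}$ take the standard basis $b_0,\dots,b_\ell$, its sum $u$, and the vectors $g_i=u-b_i$. The $g_i$ are independent. Consider any representation of this matroid. The vector $u$ has no zero coordinate in the basis $(b_i)$, so we can rescale the basis to have $u=\sum b_i$. The vector $g_i$ lies in the span of $u$ and $b_i$, and also in the span of the other basis vectors, so it is a multiple of $u-b_i$. Since $\sum_i(u-b_i)=\ell u$, the characteristic cannot be $\ell$. Finally, $\V_{d,n}$ is a restriction of $\V_{d,n+1}$, so the conclusion persists as $n$ grows.
\end{proof}

\begin{remark}
Graphic and transversal matroids are representable over every infinite field. This property survives minors, duals, unions, truncations and Dilworth truncations, and the Laman matroid has it too \cite{LY}. So no construction from these ingredients produces the volume matroids.
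\end{remark}

Next we turn to packings. A sentence of \emph{counting monadic second-order logic} may quantify over vertices, simplices, sets of vertices and sets of simplices. It may test equality, membership and incidence, and it may test the size of a set modulo a fixed integer. The Lov\'asz--Yemini condition, that after doubling any one edge the graph is a union of two forests, can be written in this language.

We use the following form of a theorem of Courcelle \cite{Courcelle}. Fix a sentence $\phi$ and an integer $b$, and consider hypergraphs with $b$ labeled vertices. They fall into finitely many classes in such a way that, when $A$ and $B$ are glued along their labeled vertices, the truth of $\phi$ in the result depends only on $B$ and the class of $A$.

\begin{thm}\label{thm:mso}
Let $d\ge2$. Neither rigidity nor independence in the volume matroid of $\R^d$ is defined by a sentence of counting monadic second-order logic.
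\end{thm}

\begin{proof}
For $N\ge3$, let $\Gamma_N$ be the system with unknowns $x=u_1,u_2,\dots,u_N=y$ and equations $u_{i+1}=u_i+x$ for $1\le i<N$. It says that $u_i=ix$, and in particular that $y=Nx$. Let $\Gamma_{N,N'}$ be the union of copies of $\Gamma_N$ and $\Gamma_{N'}$ that share only the unknowns $x$ and $y$. It has $N+N'-2$ unknowns and equally many equations. By Corollary \ref{cor:rank}, the hypergraph $H_d(\Gamma_{N,N'})$ is rigid and independent if $N\ne N'$, and it is neither if $N=N'$.

Label $x$, $y$ and the $d+2$ vertices of the frame. Let $A_N$ consist of the simplices of $H_d(\Gamma_N)$ that contain an unlabeled vertex. Then $H_d(\Gamma_{N,N'})$ is obtained by gluing $A_{N'}$ to $H_d(\Gamma_N)$. Given $\phi$, there are $N\ne N'$ with $A_N$ and $A_{N'}$ in the same class. So $\phi$ does not distinguish $H_d(\Gamma_{N,N})$ from $H_d(\Gamma_{N,N'})$.
\end{proof}

Finally we consider characterizations by circuits. The next theorem says that the dependencies of the volume matroid do not follow, by the matroid axioms, from those of bounded size.

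\begin{thm}\label{thm:maximal}
Let $d\ge2$ and $k\ge1$. For all sufficiently large $n$ there is a matroid on the ground set of $\V_{d,n}$ that has the same independent sets of size at most $k$ as $\V_{d,n}$, and in which some circuit of $\V_{d,n}$ is independent.
\end{thm}

The proof needs a lemma about matroids. Let $\M$ be represented by real vectors $R_e$, let $Y$ be a flat of $\M$, and let $\psi\in\R^Y$. A circuit $C\subseteq Y$ carries a linear relation $\sum\lambda_eR_e=0$, unique up to scale. Call $C$ \emph{twisted} if $\sum\lambda_e\psi_e\ne0$.

\begin{lem}\label{lem:relax}
Let $C$ be a twisted circuit of least size, say $r+1$. There is a matroid on the ground set of $\M$ that has the same independent sets of size at most $r$ as $\M$, and in which $C$ is independent.
\end{lem}

\begin{proof}
Let $Z=\cl(C)\subseteq Y$, a flat of rank $r$. Let $\M'$ be the matroid on $Z$ represented by the vectors $(R_e,\psi_e)$. A circuit of $\M$ in $Z$ is independent in $\M'$ if and only if it is twisted. So $C$ is independent in $\M'$, and by minimality $\M$ and $\M'$ agree on subsets of $Z$ of size at most $r$.

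Let $\mathcal I$ consist of the independent sets of $\M$ of size at most $r+1$ and the independent sets of $\M'$ of size $r+1$. This family is closed under taking subsets. To check the augmentation axiom, let $I,J\in\mathcal I$ with $|I|<|J|$. Then $I$ is independent in $\M$. If $J$ contains a set that is independent in $\M$ and larger than $I$, we augment $I$ in $\M$. Otherwise $|I|=r$, and $J$ is an independent set of $\M'$ that spans $Z$ in $\M$. If $I\subseteq Z$, we augment $I$ in $\M'$. If not, then $\cl(I)$ is a flat of rank $r$ different from $Z$. Hence some $e\in J$ lies outside $\cl(I)$, and $I\cup\{e\}\in\mathcal I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maximal}]
We find a flat $Y$ and a vector $\psi$ for which twisted circuits exist and all have more than $k$ elements. The dependency we use expresses the identity $t_1t_2\cdots t_N=t_N\cdots t_2t_1$.

Choose $N>k(d+1)$. Let $\Sigma$ have unknowns $\theta$ and $x_1,\dots,x_{2N}$, and put $x_0=x_{2N}$. Its equations are $\theta=0$ and, for $1\le i\le N$,
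$$E_i:\ x_i=\theta+t_ix_{i-1},\qquad\qquad E_{N+i}:\ x_{N+i-1}=\theta+t_ix_{N+i}.$$
Note that $E_1$ follows from the other equations. Let $H=H_d(\Sigma)$, and draw it generically. By Theorem \ref{thm:sim} there is a pinned motion $v$ whose value at $x_i$ is $\alpha_i$, where
$$\alpha_i=\tau_1\cdots\tau_i,\qquad \alpha_{N+i}=\tau_{i+1}\cdots\tau_N\qquad(1\le i\le N).$$
Thus $\tau_j$ occurs in $\alpha_i$ exactly when $j\le i<j+N$. Add isolated vertices, generically drawn and with $v=0$, until there are $n$ vertices. Let $Y$ be the set of all simplices $e$ on these vertices with $R_e(v)=0$. It is a flat of $\V_{d,n}$ containing $H$.

For $1\le i\le2N$, let \emph{cell $i$} consist of $x_i$ and the private vertices of $E_i$. The motion $v$ vanishes outside the cells. Let $G_i\subseteq H$ be the hypergraph of the subsystem with unknowns $\theta,x_{i-1},x_i$ and equations $\theta=0$ and $E_i$. It has a unique pinned motion with value $1$ at $x_i$. Being the unique solution of a linear system, this motion is defined over the field $F_i$ generated by the coordinates of the vertices of $G_i$. Hence
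\begin{equation}\label{eq:cell}
v(a)\in\alpha_iF_i^{\,d}\qquad\text{for every vertex $a$ in cell $i$.}
\end{equation}
The only vertex $q_{t_j}$ in $G_i$ is the one with $j\equiv i \pmod N$.

For $1\le j\le N$, let $v_j$ agree with $v$ on cells $1,\dots,j-1$ and vanish elsewhere. Say that $j$ is \emph{free} for a simplex $e$ if $e$ does not contain $q_{t_j}$ and does not meet cell $j$ or cell $N+j$. Each vertex rules out at most one $j$. So any $k$ simplices have a common free index.

We claim that if $e\in Y$ and $j<l$ are both free for $e$, then $R_e(v_j)=R_e(v_l)$. Let $F$ be the field generated by the coordinates of all vertices except $q_{t_j}$ and $q_{t_l}$. By Theorem \ref{thm:sim}(c), the numbers $\tau_j$ and $\tau_l$ are algebraically independent over $F$, and the other $\tau$'s lie in $F$. The coefficients of $R_e$ lie in $F$, and $F_i\subseteq F$ for every cell $i$ that meets $e$. Expanding $R_e(v)$ vertex by vertex and using \eqref{eq:cell}, we obtain
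$$0=R_e(v)=c_0+c_1\tau_j+c_2\tau_l+c_3\tau_j\tau_l,\qquad c_0,\dots,c_3\in F.$$
The term $c_1\tau_j$ collects the cells $i$ for which $\alpha_i$ contains $\tau_j$ but not $\tau_l$. These are the cells with $j\le i<l$. Therefore $R_e(v_l-v_j)=c_1\tau_j$, and $c_1=0$ by algebraic independence. This proves the claim.

We may now define, for $e\in Y$,
$$\psi_e=R_e(v_j)\qquad\text{for any $j$ that is free for $e$.}$$
A circuit in $Y$ with at most $k$ elements has a common free index $j$. Its stress $\lambda$ then satisfies $\sum\lambda_e\psi_e=\sum\lambda_eR_e(v_j)=0$, so it is not twisted.

It remains to find a twisted circuit. Suppose $H$ contains none. The stresses of $H$ are spanned by those of its circuits, so $\psi$ is orthogonal to all of them. Hence there is a map $w$ on the vertices with $R_e(w)=\psi_e$ for all $e\in H$.

Let $H'$ be the hypergraph of $\Sigma$ with $E_1$ removed. We check that $\psi$ vanishes on $H'$. Let $e\in H'$, and let $j$ be free for $e$. Either $e$ meets at most one cell, or it meets exactly the cells $i-1$ and $i$ for some $i\ge2$, in which case $j\neq i$. In both cases $v_j$ agrees on $e$ with $v$ or with $0$, and so $\psi_e=0$. Thus $w$ is a motion of $H'$. After subtracting a trivial motion we may assume it is pinned. By Theorem \ref{thm:sim} its values satisfy every equation other than $E_1$, and therefore they satisfy $E_1$ as well.

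On the other hand, $G_1$ meets only cells $1$ and $2N$, so the index $2$ is free for all its simplices. Hence $w-v_2$ is a pinned motion of $G_1$, and its values satisfy $E_1$. By linearity, so do the values of $v_2$. But these are $0$ at $\theta$ and at $x_0$, and $\tau_1\ne0$ at $x_1$. This contradiction shows that a twisted circuit exists, and Lemma \ref{lem:relax} finishes the proof.
\end{proof}

Following Jackson and Tanigawa \cite{JT}, if $\X$ is a family of hypergraphs, an \emph{$\X$-matroid} is a matroid on the simplices of $V$ in which every copy of a member of $\X$ is a circuit. An $\X$-matroid is the \emph{unique maximal} one if it contains the independent sets of all the others.

\begin{cor}\label{cor:maximal}
Let $d\ge2$ and let $\X$ be any finite family of hypergraphs. For all sufficiently large $n$, the matroid $\V_{d,n}$ is not the unique maximal $\X$-matroid.
\end{cor}

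\begin{proof}
Let $k$ bound the number of simplices in the members of $\X$. If $\V_{d,n}$ is an $\X$-matroid, then so is the matroid of Theorem \ref{thm:maximal}, and the latter has an independent set that is dependent in $\V_{d,n}$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[The cross product]\label{ex:cross}
Let $\Sigma$ have the seven unknowns $\theta,x_1,x_2,x_3,y_1,y_2,y_3$, the equation $\theta=0$, and the six equations
\begin{align*}
y_1&=\theta+t_2x_3, & y_2&=\theta+t_3x_1, & y_3&=\theta+t_1x_2,\\
y_1&=\theta+t_3x_2, & y_2&=\theta+t_1x_3, & y_3&=\theta+t_2x_1.
\end{align*}
They say that $t\times x=0$, so $\nu(\Sigma)=1$. The hypergraph $H_2(\Sigma)$ has $7+7+6\cdot14=98$ vertices and $191=2\cdot98-5$ triangles, which is the right number for minimal rigidity. Nevertheless every generic drawing moves in a nontrivial one-parameter family with all $191$ areas constant. The reason is that a skew-symmetric $3\times3$ matrix is singular.
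\end{example}

\begin{example}[A small change]
In Example \ref{ex:cross}, replace the equation $y_1=\theta+t_2x_3$ by $y_1=\theta+x_3$. In the hypergraph this replaces the vertex $q_{t_2}$ by $q_1$ in three triangles and changes nothing else. The last two columns of equations still force $x=\kappa t$ for a scalar $\kappa$. The first column now gives $\kappa t_3=\kappa t_2t_3$, so $\kappa=0$. By Corollary \ref{cor:rank}, the $191$ areas are now algebraically independent, and they determine a generic drawing uniquely up to an affine map of determinant $1$.
\end{example}

\end{document}
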